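\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Exp{{\mathbf E}}
\def\Pr{{\mathbf P}}
\def\Var{{\mathbf{Var}}\,}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\omu{{\overline\mu}}
\def\umu{{\underline\mu}}
\def\F{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Sharp conditions for the strong law and the central limit theorem in the supercritical Lamperti problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider processes on the half-line whose mean drift at $x$ is positive and large compared with $1/x$. For adapted processes with drift of order $v(x)$ and increments dominated by a random variable $\zeta$, we find the necessary and sufficient condition on $v$ and $\zeta$ for the strong law of large numbers to hold throughout the class. If $v(x)=x^{-\beta}$ the condition is $\Exp[\zeta^{1+\beta}]<\infty$; if $\zeta$ has finite variance it is $xv(x)/\log\log x\to\infty$. For Markov chains on the integers with drift asymptotic to $\rho x^{-\beta}$, $0<\beta<1$, we prove a central limit theorem with no assumption on the rate of convergence of the drift. It suffices that the squared increments be uniformly integrable and non-degenerate, and that states near $x$ communicate with probability at least of order $x^{-\theta}$, where $\theta\le(1+3\beta)/2$. If $\theta\le2\beta$, the variance is the same as for an exact power-law drift. Both thresholds are sharp. These results address two open problems of Menshikov and Wade.
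\end{abstract}

\section{Introduction}

Lamperti's problem \cite{lamp1,lamp2} is to describe the long-term behaviour of a process $X$ on $[0,\infty)$ in terms of the moments of its increments, when the mean drift $\mu_1(x)$ at $x$ vanishes at infinity. The books \cite{mpw,dkw} give accounts of the subject. In the supercritical regime $x\mu_1(x)\to\infty$, one expects $X$ to follow the solution of $\dot x=\mu_1(x)$, with Gaussian fluctuations.

Suppose that $\mu_1(x)\sim\rho x^{-\beta}$ with $\beta\in(0,1)$. Lamperti \cite{lamp2} proved a weak law of large numbers on the scale $t^{1/(1+\beta)}$, and Voit \cite{voit} a strong law for birth-and-death chains. Limit theorems for related difference equations with square-integrable noise are due to Keller, Kersting and R\"osler \cite{kkr}. Menshikov and Wade \cite{mw} obtained the rate of escape for general adapted processes whose increments have bounded moments of some order $\gamma>2+2\beta$. They also proved a central limit theorem, assuming convergence of the second moments and
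\begin{equation}\label{rate}
\mu_1(x)=\rho x^{-\beta}+o(x^{-(1+\beta)/2}).
\end{equation}
In \cite[Section 2.3]{mw} they asked whether the moment condition can be weakened, and whether there is any weak limit theory without (\ref{rate}).

For Markov chains, the strongest results that we know are those of Denisov, Korshunov and Wachtel \cite[Chapter 5]{dkw}. Their strong law allows general drifts, and for drift of order $x^{-\beta}$ it applies when the increments $\Delta$ have $\Exp[|\Delta|^{1+\beta}\log^{1+\delta}(1+|\Delta|)]$ bounded. As they observe, their hypotheses exclude drifts as small as $(\log x)/x$ (Section 3.8 of the 2016 preprint). Their central limit theorem has weaker moment assumptions than that of \cite{mw}, but still requires the drift to approach a smooth function at a prescribed rate.

We first give the exact condition for the strong law, over the whole supercritical regime and without the Markov property. For Markov chains with power-law drift, its sufficient half is close to the result of \cite{dkw}. The main gains are the necessity and the near-critical range.

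We then remove (\ref{rate}) altogether for Markov chains on the integers. Without (\ref{rate}), the accumulated error in the drift may be much larger than $\sqrt t$, and it depends on which sites the chain visits. We show that it is nevertheless close to a deterministic quantity if the chain is sufficiently irreducible, and we determine how much irreducibility is needed. The phenomenon is akin to Dobrushin's theorem for non-homogeneous chains \cite{dob,sv}. Centring at mean passage times is also familiar from random walks in random environments; see e.g.\ \cite{gold}.

\section{Model, results, and discussion}

\subsection{The model and main results}

Let $X=(X_t)_{t\in\Z^+}$ be a process on $[0,\infty)$ adapted to a filtration $(\F_t)$, and write $\Delta_t:=X_{t+1}-X_t$. Let $\zeta\ge0$ be a random variable with $0<\Exp[\zeta]<\infty$. Our assumptions for the strong law are the following.
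\begin{itemize}
\item[(A0)] $\limsup_{t\to\infty}X_t=\infty$ a.s.
\item[(A1)] For all $t$ and $u\ge0$, $\Pr[|\Delta_t|>u\mid\F_t]\le\Pr[\zeta>u]$ a.s.
\end{itemize}
As in \cite{mw}, $\umu_1$ and $\omu_1$ denote non-random functions such that, for all $t$,
\[\umu_1(X_t)\le\Exp[\Delta_t\mid\F_t]\le\omu_1(X_t)\quad\text{a.s.}\]
We compare them with a non-increasing function $v:[0,\infty)\to(0,\infty)$ for which $xv(x)$ is non-decreasing and unbounded. Set
\[V(x):=\int_0^x\frac{du}{v(u)},\qquad H(x):=\Exp[\zeta^2\wedge x^2].\]
The decisive condition is
\begin{equation}\label{C}
\Exp[V(\zeta)]<\infty,\quad\text{and}\quad\sum_{k\ge0}\exp\left(-\eps\,\frac{2^kv(2^k)}{H(2^k)}\right)<\infty\ \text{ for all }\eps>0.
\end{equation}
It is unaffected by adding a positive constant to $\zeta$.

\begin{theo}\label{slln}
{\rm(i)} Suppose that (A0), (A1) and (\ref{C}) hold, and that
\[0<a:=\liminf_{x\to\infty}\frac{\umu_1(x)}{v(x)},\qquad A:=\limsup_{x\to\infty}\frac{\omu_1(x)}{v(x)}<\infty.\]
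Then, a.s.,
\[a\le\liminf_{t\to\infty}\frac{V(X_t)}t\le\limsup_{t\to\infty}\frac{V(X_t)}t\le A.\]
{\rm(ii)} If (\ref{C}) fails, there is a time-homogeneous Markov chain with mean drift exactly $v$, satisfying (A0), and (A1) with $\zeta+v(0)$ in place of $\zeta$, such that $\Pr[V(X_t)/t\to1]=0$.
\end{theo}

We turn to fluctuations. Now let $X$ be an irreducible time-homogeneous Markov chain on $\Z^+$ with $X_0=0$. Write $\Pr_x$ and $\Exp_x$ for the chain started at $x$, and put $\mu_k(x):=\Exp_x[\Delta_0^k]$. Fix $\beta\in(0,1)$. We use the following conditions, in which $\theta\ge0$.
\begin{itemize}
\item[(B)] $\omega(u):=\sup_x\Exp_x[\Delta_0^2\1\{|\Delta_0|>u\}]\to0$ as $u\to\infty$, and $\liminf_{x\to\infty}\mu_2(x)>0$.
\item[(I$_\theta$)] For each $R$ there exist $k<\infty$ and $c>0$ such that, for all $x\ge1$ and $x'\in\Z^+$ with $|x-x'|\le R$,
\[\Pr_x[X_j=x'\text{ for some }j\le k]\ge cx^{-\theta}.\]
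\end{itemize}
Condition (I$_0$) is the usual uniform irreducibility, and (I$_\theta$) weakens as $\theta$ grows. Throughout, $Z$ is a standard normal random variable.

\begin{theo}\label{clt}
Suppose that (B) holds, that (I$_\theta$) holds with $\theta\le(1+3\beta)/2$, and that
\begin{equation}\label{lim}
\lim_{x\to\infty}x^\beta\mu_1(x)=\rho\in(0,\infty).
\end{equation}
Then $\liminf_{t\to\infty}t^{-1}\Var X_t>0$, and
\[\frac{X_t-\Exp X_t}{\sqrt{\Var X_t}}\tod Z.\]
If $\theta\le2\beta$, then $\Var X_t=O(t)$. If in addition $\mu_2(x)\to\sigma^2$, then
\[\Var X_t\sim\sigma^2\,\frac{1+\beta}{1+3\beta}\,t.\]
\end{theo}

For the passage times $T_y:=\min\{t:X_t\ge y\}$, even (\ref{lim}) is unnecessary.

\begin{theo}\label{pass}
Suppose that (B) and (I$_\theta$) hold, and that
\begin{equation}\label{two}
0<\liminf_{x\to\infty}x^\beta\mu_1(x)\le\limsup_{x\to\infty}x^\beta\mu_1(x)<\infty.
\end{equation}
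Suppose either that $\theta<(1+3\beta)/2$, or that $\theta=(1+3\beta)/2$ and (\ref{lim}) holds. Then, as $y\to\infty$,
\[\frac{T_y-\Exp T_y}{\sqrt{\Var T_y}}\tod Z.\]
\end{theo}

Neither threshold in Theorem \ref{clt} can be improved. In particular, irreducibility alone is not enough for a central limit theorem.

\begin{theo}\label{sharp}
In each of the following cases there is an irreducible chain on $\Z^+$ with bounded increments, satisfying (I$_\theta$), $x^\beta\mu_1(x)\to1$ and $\mu_2(x)\to4$, with the stated property.
\begin{itemize}
\item[(i)] If $\theta>2\beta$: there are no constants $a_t$ for which $(X_t-a_t)/\sqrt t$ is tight.
\item[(ii)] If $\theta>(1+3\beta)/2$: there are no constants $a_t$ and $a_t'>0$ for which $(X_t-a_t)/a_t'\tod Z$.
\end{itemize}
\end{theo}

\subsection{Further remarks; examples}

\paragraph{Power-law drift} Let $v(x)=(1\vee x)^{-\beta}$ with $\beta\in[0,1)$. Then (\ref{C}) is equivalent to $\Exp[\zeta^{1+\beta}]<\infty$, because $e^{-u}\le1/u$ and $\sum_k2^{-k(1-\beta)}(\zeta^2\wedge4^k)\le C\zeta^{1+\beta}$. Theorem \ref{slln}(i) then says that, a.s.,
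\begin{equation}\label{power}
(a(1+\beta))^{\frac1{1+\beta}}\le\liminf_{t\to\infty}\frac{X_t}{t^{1/(1+\beta)}}\le\limsup_{t\to\infty}\frac{X_t}{t^{1/(1+\beta)}}\le(A(1+\beta))^{\frac1{1+\beta}}.
\end{equation}
This is the conclusion of \cite[Theorem 2.3]{mw}. By Markov's inequality, bounded conditional moments of any order $\gamma>1+\beta$ are sufficient.

\paragraph{Nearly critical drift} If $\Exp[\zeta^2]<\infty$, then (\ref{C}) is equivalent to $xv(x)/\log\log x\to\infty$. Indeed, for a non-decreasing sequence $L_k$, the series $\sum_ke^{-\eps L_k}$ converges for all $\eps>0$ if and only if $L_k/\log k\to\infty$.

\paragraph{The two thresholds} Under (I$_\theta$), a chain near $x$ can remember its parity, for example, for a time of order $x^\theta$. Theorem \ref{clt} compares this with $x^{2\beta}$, the time on which drift and diffusion balance, and with $x^{(1+3\beta)/2}$, the usual size of the fluctuations of $T_x$.

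\subsection{Open problems and paper outline}

Theorem \ref{clt} concerns integer-valued Markov chains, so it complements \cite[Theorem 2.5]{mw}, which covers adapted processes satisfying (\ref{rate}). We do not know the sharp analogue of (I$_\theta$) for general state spaces. Nor have we treated fluctuations when the increments have infinite variance.

Section \ref{apps} gives two applications, and Section \ref{proofs} contains the proofs.

\section{Applications}\label{apps}

\subsection{Birth-and-death chains}\label{bd}

Let $X$ be an irreducible chain that steps from $x$ to $x+1$ and $x-1$ with probabilities $a_x$ and $c_x$, and otherwise stays put. If $a_x-c_x\sim v(x)$ and $xv(x)/\log\log x\to\infty$, then $V(X_t)/t\to1$ a.s.

If $a_x-c_x\sim\rho x^{-\beta}$ and $a_x+c_x\to\sigma^2>0$, then (B) and (I$_0$) hold, so
\[\frac{X_t-\Exp X_t}{\sqrt t}\tod Z\sigma\sqrt{\frac{1+\beta}{1+3\beta}}.\]
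This removes the rate condition from \cite[Theorem 3.1]{mw}. The centring cannot in general be replaced by $(\rho(1+\beta)t)^{1/(1+\beta)}$. For instance, if $a_x-c_x=\rho x^{-\beta}(1+1/\log x)$ for large $x$, the correction $G(0)$ in (\ref{decomp}) below is at least of order $y^{1+\beta}/\log y$, which is far larger than the fluctuations.

\subsection{Rate of escape for random walks on $\R^d$}

Let $(\xi_t)$ be a Markov chain on $\R^d$ with $\limsup\|\xi_t\|=\infty$ a.s. Suppose that from every point $\mathbf x$ the jump $D$ has $\|D\|$ stochastically dominated by $\zeta$, where $\Exp[\zeta^{1+\beta}]<\infty$. Suppose also that $\Exp[D\cdot\mathbf x]/\|\mathbf x\|\sim\rho\|\mathbf x\|^{-\beta}$ as $\|\mathbf x\|\to\infty$. We have
\[0\le\|\mathbf x+D\|-\|\mathbf x\|-\frac{D\cdot\mathbf x}{\|\mathbf x\|}\le2\min\left(\|D\|,\frac{\|D\|^2}{\|\mathbf x\|}\right).\]
The right-hand side has mean $o(\|\mathbf x\|^{-\beta})$ by dominated convergence. So (\ref{power}) applies to $X_t=\|\xi_t\|$ with $a=A=\rho$. In \cite[Theorem 3.2]{mw} this required more than $2+2\beta$ moments.

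\section{Proofs of theorems}\label{proofs}

\subsection{Overview of the proofs}

For Theorem \ref{slln} we bound the martingale part of $X$ itself, and then compare $X$ pathwise with the solution of a differential equation.

For the central limit theorems we start, as in \cite{mw}, from Doob's decomposition of $X_t^{1+\beta}$, but we linearize the power function above a high level $y$. The error in the drift contributes an additive functional, which we turn into a second martingale by solving a Poisson equation. The key is an estimate for the increments of the solution (Lemma \ref{grad}), obtained by coupling. The same estimate shows that the quadratic variation is concentrated. This scheme parallels the martingale proof of Dobrushin's theorem in \cite{sv}. A lower bound on the variance comes from the loops of the path.

We write $c$ and $C$ for positive constants that may change from line to line.

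\subsection{Proof of Theorem \ref{slln}}

The assumptions on $v$ give, for $u\ge1$ and $x>0$,
\begin{equation}\label{V}
\frac{v(x)}u\le v(ux)\le v(x),\qquad uV(x)\le V(ux)\le u^2V(x),\qquad\frac x{2v(x)}\le V(x)\le\frac x{v(x)}.
\end{equation}
Summing separately over $2^k\le u$ and $2^k>u$, we deduce that
\begin{equation}\label{Vsum}
\sum_{k\ge0}V(2^k)\min(1,u^38^{-k})\le4V(u)\qquad(u\ge0).
\end{equation}
In this subsection, $M_t:=\sum_{j<t}(\Delta_j-\Exp[\Delta_j\mid\F_j])$. The next lemma uses the method of Fuk and Nagaev \cite{fn}.

\begin{lm}\label{noise}
Suppose that (A1) and (\ref{C}) hold. For $\eps\in(0,1)$ and $K>0$ there is a summable sequence $(p_k)$ such that, for every a.s.\ finite stopping time $\tau$,
\[\Pr\Big[\max_{t\le KV(2^k)}|M_{\tau+t}-M_\tau|>\eps2^k\Big]\le p_k.\]
\end{lm}
\proof
By shifting the filtration we may take $\tau=0$. Put $x=2^k$, $n=KV(x)$, $h=\eps x/4$ and $\gamma_k=nh^{-3}\Exp[\zeta^3\wedge x^3]$. By (\ref{Vsum}), $\sum_k\gamma_k<\infty$.

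Replace each $\Delta_j$ by $(-h)\vee(\Delta_j\wedge h)$, and call the resulting martingale $\tilde M$. The probability that one of the first $\lfloor n\rfloor$ increments is altered is at most $n\Pr[\zeta>h]\le\gamma_k$. By (\ref{V}), their conditional means are altered in total by at most
\[n\Exp[\zeta\1\{\zeta>h\}]\le\frac{nh}{V(h)}\Exp[V(\zeta)\1\{\zeta>h\}]=o(h).\]
It therefore suffices to bound $\Pr[\max_{t\le n}|\tilde M_t|\ge2h]$.

For $s>0$ and $|w|\le h$ we have $e^{sw}\le1+sw+s^2w^2/2+|w|^3h^{-3}e^{sh}$. Hence the processes $\exp\{\pm s\tilde M_t-t(s^2H(x)/2+\gamma_ke^{sh}/n)\}$ are supermartingales, and
\[\Pr\Big[\max_{t\le n}|\tilde M_t|\ge2h\Big]\le2\exp\{-2sh+ns^2H(x)/2+\gamma_ke^{sh}\}.\]
For large $k$, take $s=\min\{2h/(nH(x)),\,h^{-1}\log(1/\gamma_k)\}$. The bound is then at most
\[2e^{1-sh}\le2e\left(\gamma_k+\exp\Big\{-\frac{\eps^2xv(x)}{8KH(x)}\Big\}\right),\]
which is summable in $k$ by (\ref{C}).
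\qed

\noindent{\bf Proof of Theorem \ref{slln}(i).}
Fix $a'\in(0,a)$, $A'>A$ and $\eps\in(0,1/4)$. Let $x$ be large, and let $\tau$ be the first time that $X_t\ge x$, which is finite by (A0). Put $z(t)=V^{-1}(V(x)+a't)$, so that $z(t+1)-z(t)\le a'v(z(t))$. By Lemma \ref{noise}, the event
\[E=\{|M_{\tau+t}-M_\tau|\le\eps z(t)\text{ for all }t\}\]
has probability tending to $1$ as $x\to\infty$.

Let $Y_t=X_{\tau+t}-(M_{\tau+t}-M_\tau)$. We claim that on $E$ we have $Y_t\ge(1-2\eps)z(t)$ for all $t$. This holds for $t=0$. If it holds at $t$, then $X_{\tau+t}\ge(1-3\eps)x$ is large, so $Y_{t+1}-Y_t\ge a'v(X_{\tau+t})>0$. There are two cases.
\begin{itemize}
\item If $Y_t\le(1-\eps)z(t)$, then $X_{\tau+t}\le z(t)$, so $Y_{t+1}-Y_t\ge z(t+1)-z(t)$.
\item Otherwise $Y_{t+1}\ge(1-\eps)z(t)\ge(1-2\eps)z(t+1)$, provided that $\eps x\ge a'v(0)$.
\end{itemize}
This proves the claim. So on $E$ we have $X_{\tau+t}\ge(1-3\eps)z(t)$, and $\liminf V(X_t)/t\ge(1-3\eps)^2a'$ by (\ref{V}). Letting $x\to\infty$, and then $\eps\downarrow0$ and $a'\uparrow a$, gives the lower bound. In particular, $X_t\to\infty$ a.s.

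Now put $z(t)=V^{-1}(A't)$ and $Y_t=X_t-M_t-(1+\eps)z(t)$. By Lemma \ref{noise} and the Borel--Cantelli lemma, a.s.\ for all large $t$ we have $|M_t|\le\eps z(t)$. Also $\Exp[\Delta_t\mid\F_t]\le A'v(X_t)$ for all large $t$. For such $t$, if $Y_t\ge A'v(0)$ then $X_t\ge z(t+1)$, so
\[\Exp[\Delta_t\mid\F_t]\le A'v(z(t+1))\le z(t+1)-z(t),\]
and $Y_{t+1}\le Y_t$. If $Y_t<A'v(0)$, then $Y_{t+1}\le2A'v(0)$. Thus $Y$ is bounded above, and $\limsup V(X_t)/t\le(1+2\eps)^2A'$. The upper bound follows.
\qed

For the converse we use the following case of a theorem of Einmahl and Li \cite[Theorem 3]{el}. Let $S_n$ be a sum of $n$ i.i.d.\ copies of a mean-zero variable $\xi$. Let $c_n/\sqrt n\uparrow\infty$, let $c_n/n$ be non-increasing, and suppose that $\sum_n\Pr[|\xi|\ge c_n]<\infty$. If $S_n/c_n\to0$ a.s., then
\begin{equation}\label{EL}
\sum_n\frac1n\exp\left(-\frac{\eps c_n^2}{nH_0(c_n)}\right)<\infty\ \text{ for all }\eps>0,\quad\text{where }H_0(x):=\Exp[\xi^2\1\{|\xi|\le x\}].
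\end{equation}

\noindent{\bf Proof of Theorem \ref{slln}(ii).}
Let the $\xi_t$ be i.i.d.\ and symmetric, with $|\xi_t|$ distributed as $\zeta$. Set $X_0=0$ and
\[X_{t+1}=X_t+v(X_t)+{\rm sgn}(\xi_t)(|\xi_t|\wedge X_t).\]
This chain has drift $v$, and $|\Delta_t|\le|\xi_t|+v(0)$. On any bounded interval its increments are bounded and its drift is bounded away from zero, so (A0) holds.

Suppose that $V(X_t)/t\to1$ with positive probability; we show that (\ref{C}) holds. Put $c_t=V^{-1}(t)$. On the event in question, $X_t\sim c_t$ and $\Delta_t=o(X_t)$, so $|\xi_t|<X_t$ eventually. By (\ref{V}), $\sum_{j<t}v(X_j)\sim\sum_{j<t}v(c_j)\sim c_t$. Hence $\sum_{j<t}\xi_j=o(c_t)$, and by the zero--one law this holds a.s. The Borel--Cantelli lemma gives $\sum_n\Pr[\zeta\ge c_n]<\infty$, that is, $\Exp[V(\zeta)]<\infty$.

By (\ref{V}), the sequence $c_n$ is admissible in (\ref{EL}). Grouping the terms with $V(2^k)\le n<V(2^{k+1})$ gives the second part of (\ref{C}) with $H_0$ in place of $H$. Finally, $H(x)=H_0(x)+x^2\Pr[\zeta>x]$, so
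\[e^{-\eps xv(x)/H(x)}\le e^{-\eps xv(x)/(2H_0(x))}+4\eps^{-1}V(x)\Pr[\zeta>x].\]
The last term is summable along $x=2^k$ by (\ref{Vsum}).
\qed

\subsection{Passage times and coupling}\label{prelim}

In Sections \ref{prelim}--\ref{cltproof} we assume the hypotheses of Theorem \ref{pass}, which follow from those of Theorem \ref{clt}. Increasing $\theta$ if necessary, we take $2\beta\le\theta\le(1+3\beta)/2$. If (\ref{lim}) is not assumed, put $\rho=1$. Write $\cL g(x):=\Exp_x[g(X_1)-g(x)]$.

By (B), the bounds (\ref{power}) apply, so $X$ is transient. Hence the number $\cN(w)$ of visits to $[0,w)$ satisfies $\sup_x\Exp_x[\cN(w)^2]<\infty$ for each $w$.

For a level $y\ge1$ define
\[m:=y^\theta,\qquad b:=y^{(1+3\beta)/2},\qquad\Phi(x):=\frac1\rho\int_0^x(u\wedge y)^\beta du,\qquad d(x,x'):=|\Phi(x)-\Phi(x')|.\]
Thus $y^{2\beta}\le m\le b$, $y^{2\beta}=o(b)$, and $d(x,x')\le Cy^\beta|x-x'|$. Constants do not depend on levels or on starting points.

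Let $f:=\cL\Phi$. Since $|\Phi'(x+u)-\Phi'(x)|\le\rho^{-1}x^{\beta-1}|u|$ for $u\ge-x$, we have, uniformly in $y$,
\begin{equation}\label{f}
f(x)=\rho^{-1}(x\wedge y)^\beta\mu_1(x)+O(x^{\beta-1})\qquad(x\ge1).
\end{equation}
So $|f|\le C$ everywhere, and $f\ge c$ on $[x_0,y]$ for a fixed $x_0$. From now on,
\[M_t:=\Phi(X_t)-\Phi(X_0)-\sum_{j<t}f(X_j).\]
This is a martingale whose increments have conditional variance at most $Cy^{2\beta}$. Let $O_z:=X_{T_z}-z$ be the overshoot of level $z$.

\begin{lm}\label{basic}
For $x\le z\le y$ and $u\ge0$,
\begin{equation}\label{ET}
\Exp_xT_z\le C(d(x,z)+y^{2\beta}),\qquad\Exp_x[O_z^2]\le u^2+\omega(u)\Exp_xT_z.
\end{equation}
Moreover, for each $\delta>0$, $\sup_{x\le z}\Pr_x[O_z>\delta z^\beta]\to0$ as $z\to\infty$.
\end{lm}
\proof
Let $\tau=T_z\wedge n$. Then $X_\tau\le z+(\sum_{j<\tau}\Delta_j^2)^{1/2}$, so optional stopping gives
\[c\Exp_x\tau-C\Exp_x\cN(x_0)\le\Exp_x\Phi(X_\tau)-\Phi(x)\le d(x,z)+Cy^\beta(\Exp_x\tau)^{1/2}.\]
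Solving for $\Exp_x\tau$ and letting $n\to\infty$ gives the first bound. The second follows from $O_z^2\le u^2+\sum_{j<T_z}\Delta_j^2\1\{|\Delta_j|>u\}$.

For the last claim put $u=\delta z^\beta$. For $i\ge0$, consider the states $w<z$ with $2^iu<z+u-w\le2^{i+1}u$. Apply the first bound, with $y=z$, at the first visit to this set. It shows that the expected time spent there before $T_z$ is at most $Cz^\beta(2^{i+1}u+z^\beta)$. At each visit, the probability of jumping above $z+u$ is at most $\omega(u)(2^iu)^{-2}$. Summing over $i$ gives $\Pr_x[O_z>u]\le C(\delta^{-1}+\delta^{-2})\omega(u)\to0$.
\qed

The next lemma is the only place where (I$_\theta$) is used. We obtain a coupling from the intersection of independent paths; compare \cite{lps}.

\begin{lm}\label{mix}
There is $c_1\in(0,1)$ such that, for all large $z$ and all $x,x'\le z-z^{\theta-\beta}$, the laws of $X_{T_z}$ under $\Pr_x$ and $\Pr_{x'}$ are at total variation distance at most $1-c_1$.
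\end{lm}
\proof
Put $\ell=z^{\theta-\beta}$, so that $z^\beta\le\ell=o(z)$ and $z^\theta\le\ell^2$. Let $I=[z-\ell,z-\ell/4]\cap\Z$. Let $X$ and $X'$ be independent copies of the chain, started at $x$ and $x'$. Let $\cR$ be the set of sites visited by $X'$ before it reaches $[z,\infty)$.

\emph{Step 1: $\cR$ is likely to come near any given point of $I$.} For all real $u$,
\[|1+u|^{1/2}\le1+\frac u2-\frac{u^2}{16}+3u^2\1\{|u|>1/2\}.\]
Fix $w\in I$ and let $\phi(u)=|u-w|^{1/2}$. At a state $u$ with $D=|u-w|>0$,
\[D^{3/2}\cL\phi(u)\le\tfrac12D|\mu_1(u)|-\tfrac1{16}\mu_2(u)+3\omega(D/2).\]
By (B) and (\ref{two}) there are constants $R$ and $c_0\in(0,1/8)$ such that, for large $z$, $\cL\phi(u)\le0$ whenever $R<D<c_0z^\beta$. By optional stopping, a chain started within distance $c_0z^\beta/4$ of $w$ comes within distance $R$ of $w$, before moving to distance $c_0z^\beta$ or more, with probability at least $1/2$. By Lemma \ref{basic}, $X'$ overshoots $w$ by at most $c_0z^\beta/4$ with probability $1-o(1)$. Thus, with $I':=\{w\in I:{\rm dist}(w,\cR)\le R\}$,
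\[\Pr[w\in I']\ge1/3\qquad(w\in I).\]

\emph{Step 2: $X$ spends a long time in $I'$.} Let $n=\lfloor\delta z^\theta\rfloor$. With probability $1-o(1)$, $X$ overshoots $z-\ell/2$ by at most $\ell/8$. During the next $n$ steps, as long as $X$ remains in $I$, its drift contributes at most $C\delta\ell$. Its martingale part has variance at most $C\delta\ell^2$. By Doob's inequality, for a small fixed $\delta$, with probability at least $1/2$ the chain spends $n$ consecutive steps in $I$ before $T_z$.

Given such a path of $X$, the number of these steps spent in $I'$ is at most $n$ and has mean at least $n/3$. So it is at least $n/6$ with probability at least $1/5$. Hence, with probability at least $1/10$, $X$ visits $I'$ at least $n/6$ times before $T_z$.

\emph{Step 3: $X$ hits $\cR$.} Let $\tau$ be the hitting time of $\cR$ by $X$, and let $\pi=\Pr[\tau<T_z]$. Take $k$ from (I$_\theta$) for the radius $R$. From a point of $I$, the probability of reaching $[z,\infty)$ within $k$ steps is $o(\ell^{-2})=o(z^{-\theta})$, by (B). So, given $X'$, from any point of $I'$ the chain hits $\cR$ within $k$ steps and before $T_z$ with probability at least $cz^{-\theta}$. Therefore
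\[k\pi\ge\sum_j\Pr[j<\tau\le j+k,\ \tau<T_z]\ge cz^{-\theta}\,\Exp\sum_{j<\tau\wedge T_z}\1\{X_j\in I'\}\ge cz^{-\theta}\,\frac n6\Big(\frac1{10}-\pi\Big).\]
It follows that $\pi$ is bounded away from zero.

\emph{Step 4: conclusion.} For a set $B$ of states, let $h(w)=\Pr_w[X_{T_z}\in B]$. If $\tau<T_z$, then before reaching $[z,\infty)$ either $X$ visits $\{h\le1/2\}$ or $X'$ visits $\{h\ge1/2\}$. The maximal inequality for non-negative martingales gives $\pi\le2(1-h(x))+2h(x')$. Thus $h(x)-h(x')\le1-\pi/2$.
\qed

The proof of the key estimate uses a weighted seminorm, as in Hairer and Mattingly's proof of Harris's theorem \cite{hm}.

\begin{lm}\label{grad}
Let $y$ be large. Let $r$ be a function on $\Z^+\cap[0,y)$ such that, for some $\kappa$,
\[\Exp_x\sum_{j<T_z}|r(X_j)|\le\kappa(d(x,z)+m)\qquad\text{for all }x\le z\le y.\]
Put $G(x)=\Exp_x\sum_{j<T_y}r(X_j)$, so that $G=0$ on $[y,\infty)$. Then for all $x,x'\in\Z^+$,
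\[|G(x)-G(x')|\le C\kappa(d(x,x')+m).\]
\end{lm}
\proof
Let $x\le x'$, $D=d(x,x')$ and $z=x'+y^{\theta-\beta}$. Then $d(x,z)\le D+Cm$. If $z>y$, the hypothesis bounds both $|G(x)|$ and $|G(x')|$ by $C\kappa(D+m)$.

If $z\le y$, Lemma \ref{mix} applies. It gives a coupling $(Y,Y')$ of the laws of $X_{T_z}$ under $\Pr_x$ and $\Pr_{x'}$ with $\Pr[Y\ne Y']\le1-c_1$. By the strong Markov property,
\[|G(x)-G(x')|\le C\kappa(D+m)+\Exp|G(Y)-G(Y')|.\]
By (\ref{ET}) with $u=0$, and since $y^{2\beta}\le m$, there is a constant $C_0\ge1$ such that
\[\Exp\,d(Y,Y')\le Cy^\beta(D+m)^{1/2}\le D/2+C_0m.\]
Set $K=2C_0/c_1$. Then
\[\Exp[(d(Y,Y')+Km)\1\{Y\ne Y'\}]\le D/2+C_0m+(1-c_1)Km\le(1-c_1/2)(D+Km).\]
The quantity $\Lambda=\sup_{x,x'}|G(x)-G(x')|/(d(x,x')+Km)$ is finite, because $G$ is bounded. The two cases together give $\Lambda\le C\kappa+(1-c_1/2)\Lambda$, so $\Lambda\le C\kappa$.
\qed

\subsection{Proof of Theorem \ref{pass}}

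From now on $y$ is a large integer. We write $o_2(b)$ for a random variable whose $L^2$ norm is $o(b)$ as $y\to\infty$.

\begin{lm}\label{lower}
For all large $y$, $\Var T_y\ge cb^2$.
\end{lm}
\proof
Let $U_t=\Exp[T_y\mid\F_t]$, which equals $t+\Exp_{X_t}T_y$ for $t<T_y$. Put $n=\lceil y^{2\beta}\rceil$. By (\ref{power}), for a small fixed $\delta$, the expected number of $i$ with $in<T_y$ and $X_{in}\in[\delta y,y/2]$ is at least $cy^{1+\beta}/n$. Since $\Var T_y=\sum_i\Exp[(U_{(i+1)n}-U_{in})^2]$, it suffices to prove that
\begin{equation}\label{loop}
\Exp_x[(U_n-U_0)^2]\ge cn^2\qquad(\delta y\le x\le y/2).
\end{equation}

Let $\tilde X$ start at $x$, move like $X$ from points of $J=[\delta y/2,3y/4]$, and move like a simple symmetric random walk elsewhere on $\Z$. Its increments have mean $O(n^{-1/2})$ and bounded second moment. Their absolute first moment is at least $c$, because $\mu_2(w)\le u\Exp_w|\Delta_0|+\omega(u)$. In particular, $D=\max_{t\le n}|\tilde X_t-x|$ satisfies $\Exp[D^2]\le Cn$. So with probability $1-o(1)$, $\tilde X$ stays in $J$ and agrees with $X$ up to time $n$.

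The function $|\cdot-w|$ has drift at least $c$ at $w$ and at least $-Cn^{-1/2}$ elsewhere. Hence, for $\tilde X$ started at any $w$ and for $k\le n$,
\[c\,\Exp\#\{t<k:\tilde X_t=w\}\le\Exp|\tilde X_k-w|+Ckn^{-1/2}\le C\sqrt k.\]
Now count the pairs $t,t'<n$ with $\tilde X_t=\tilde X_{t'}$. By the Cauchy--Schwarz inequality there are at least $n^2/(2D+1)$ of them, which exceeds $cn^{3/2}$ with probability at least $3/4$. The expected number with $|t-t'|<k$ is at most $Cn\sqrt k$.

Take $k=\lceil\delta'n\rceil$ with $\delta'$ small and fixed. Then, with probability at least $1/3$, $X$ stays in $J$ up to time $n$ and $X_t=X_{t'}$ for some $t,t'<n$ with $t'-t\ge k$. On this event $U_{t'}-U_t=t'-t\ge k$, so $\max_{t\le n}|U_t-U_0|\ge k/2$. Doob's inequality gives (\ref{loop}).
\qed

We next construct the approximating martingale. Choose $x_1=x_1(y)\to\infty$ so slowly that $\cN(x_1)=o_2(b)$. Put
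\[r:=(f-1)\1_{[x_1,y)},\qquad\eps_y:=\max|r|.\]
By (\ref{f}), $\eps_y=O(1)$, and $\eps_y\to0$ under (\ref{lim}). In either case of Theorem \ref{pass}, therefore,
\begin{equation}\label{small}
\eps_ym=o(b).
\end{equation}
Let $G$ be the function in Lemma \ref{grad} for this $r$. By (\ref{ET}), the lemma applies with $\kappa=C\eps_y$. Define the martingales
\[N_t:=\sum_{j<t\wedge T_y}r(X_j)+G(X_{t\wedge T_y})-G(X_0),\qquad W_t:=M_{t\wedge T_y}+N_t.\]
By (\ref{ET}) and (B), $y^\beta O_y=o_2(b)$. So the definition of $M$, at time $T_y$, gives
\begin{equation}\label{decomp}
T_y=\Phi(y)-G(0)-W_{T_y}+o_2(b).
\end{equation}
Let $s^2:=\Exp[W_{T_y}^2]$. By Lemma \ref{lower} and (\ref{decomp}), $s\ge cb$ and $s^2\sim\Var T_y$.

To estimate $N$, use blocks of $n=\lceil m\rceil$ steps. From any starting point,
\[\Exp[d(X_0,X_{n\wedge T_y})^2]\le C(n^2+ny^{2\beta})\le Cm^2,\]
so Lemma \ref{grad} gives $\Exp[N_n^2]\le C\eps_y^2m^2$. Summing over blocks, for $x\le z\le y$,
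\begin{equation}\label{N}
\Exp_x[N_{T_z}^2]\le C\eps_y^2m^2\sum_{i\ge0}\Pr_x[T_z>in]\le C\eps_y^2m(d(x,z)+m).
\end{equation}
Together with the variance bound for $M$, and (\ref{small}), this yields
\begin{equation}\label{W}
\Exp_x[W_{T_z}^2]\le\kappa_y(d(x,z)+m),\qquad\text{where }\kappa_y:=C(y^{2\beta}+\eps_y^2m)=o(b).
\end{equation}
For $t\le T_y$, the predictable quadratic variation of $W$ is $\langle W\rangle_t=\sum_{j<t}q(X_j)$, where $q(x):=\Exp_x[W_1^2]$.

\begin{lm}\label{qv}
As $y\to\infty$, $s^{-2}\langle W\rangle_{T_y}\to1$ in probability.
\end{lm}
\proof
Let $Q(x)=\Exp_x\langle W\rangle_{T_y}$, so that $Q(0)=s^2$. By (\ref{W}) and Lemma \ref{grad}, now applied to $q$,
\begin{equation}\label{Q}
|Q(x)-Q(x')|\le C\kappa_y(d(x,x')+b).
\end{equation}
By (\ref{ET}), $\Exp\,d(z,X_{T_z})\le Cb$. Hence, uniformly over integers $0\le z\le y$,
\begin{equation}\label{Qz}
\Exp\langle W\rangle_{T_z}=s^2-\Exp Q(X_{T_z})=s^2-Q(z)+o(s^2).
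\end{equation}
In particular, $Q^*:=\max Q=(1+o(1))s^2$.

Choose $K=K(y)\to\infty$ so slowly that $K\kappa_y=o(b)$, and let
\[\tau=T_y\wedge\min\Big\{t:\Phi(X_t)<\max_{j\le t}\Phi(X_j)-Kb\Big\}.\]
Since $f\ge0$ on $[x_0,y]$, the event $\tau<T_y$ forces $2\max_{t\le T_y}|M_t|+C\cN(x_0)\ge Kb$. As $\Exp[M_{T_y}^2]\le Cb^2$, this has probability $o(1)$. Consequently
\[\Exp\langle W\rangle_\tau=s^2-\Exp Q(X_\tau)=(1-o(1))s^2.\]
For the second moment, the Markov property gives
\[\Exp[\langle W\rangle_\tau^2]\le2\Exp\sum_{t<\tau}q(X_t)Q(X_t)=2\int_0^{Q^*}\Exp\sum_{t<\tau}q(X_t)\1\{Q(X_t)>u\}\,du.\]

Fix $u\in(0,Q^*)$, and let $w$ be the largest state with $Q(w)>u$. Let $z$ be the least integer with $\Phi(z)>\Phi(w)+Kb$, or $z=y$ if that is smaller. If $t<\tau$ and $Q(X_t)>u$, then $X_t\le w$, and hence $t<T_z$. So the integrand is at most $\Exp\langle W\rangle_{T_z}$. By (\ref{Q}), $Q(z)\ge u-o(s^2)$ uniformly in $u$, so by (\ref{Qz}) the integrand is at most $s^2-u+o(s^2)$.

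Integrating, we obtain $\Exp[\langle W\rangle_\tau^2]\le(1+o(1))s^4$. Thus $s^{-2}\langle W\rangle_\tau\to1$ in $L^2$, and the lemma follows because $\Pr[\tau=T_y]\to1$.
\qed

\noindent{\bf Proof of Theorem \ref{pass}.}
By Lemma \ref{grad} and (\ref{small}), $|W_{t+1}-W_t|\le Cy^\beta|\Delta_t|+o(b)$, where the last term is non-random. So, for each $\delta>0$ and large $y$,
\[\Exp\sum_{t<T_y}(W_{t+1}-W_t)^2\1\{|W_{t+1}-W_t|>\delta s\}\le Cy^{2\beta}\omega(c\delta by^{-\beta})\,\Exp T_y=o(b^2).\]
This is Lindeberg's condition. With Lemma \ref{qv}, the martingale central limit theorem \cite[Theorem 35.12]{bill} gives $W_{T_y}/s\tod Z$. The result follows from (\ref{decomp}).
\qed

\subsection{Proof of Theorem \ref{clt}}\label{cltproof}

Assume (\ref{lim}). By (\ref{W}), $s=o(y^{1+\beta})$. Also $|G(0)|\le\eps_y\Exp T_y=o(y^{1+\beta})$. So (\ref{decomp}) gives $\Exp T_y\sim\Phi(y)=y^{1+\beta}/(\rho(1+\beta))$.

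Given $t$, let $y$ be the least integer with $\Exp T_y\ge t$. Then
\begin{equation}\label{yt}
y^{1+\beta}\sim\rho(1+\beta)t,
\end{equation}
and $0\le\Exp T_y-t\le Cy^{2\beta}=o(s)$ by (\ref{ET}). Hence $\chi_t:=(t-T_y)/s$ converges in law to $Z$, with $\Exp[\chi_t^2]\to1$. It follows that the $\chi_t^2$ are uniformly integrable.

We compare the process at the times $t$ and $T_y$. First,
\[\Exp[(M_t-M_{T_y})^2]\le Cy^{2\beta}\Exp|t-T_y|\le Cy^{2\beta}s=o(s^2).\]
Next, by (\ref{power}), a.s.\ $T_y/t\to1$ and $X_j/y\to1$ uniformly for $j$ between $t$ and $T_y$. By (\ref{f}), $f(X_j)\to1$ uniformly over these $j$. Since $|f|\le C$ and the $\chi_t^2$ are uniformly integrable,
\[\sum_{j<t}f(X_j)-\sum_{j<T_y}f(X_j)=t-T_y+o_2(s).\]
Finally, $\Phi(X_{T_y})=\Phi(y)+o_2(s)$. Altogether, $\Phi(X_t)-\Phi(y)=s\chi_t+o_2(s)$.

The slope of the chord of $\Phi$ between $y$ and any other point lies between $y^\beta/(\rho(1+\beta))$ and $y^\beta/\rho$. For the point $X_t$ it is a.s.\ asymptotic to $y^\beta/\rho$. Using uniform integrability again,
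\[X_t-y=\rho y^{-\beta}s\,(\chi_t+o_2(1)).\]
This proves the central limit theorem, and shows that
\begin{equation}\label{varX}
\Var X_t\sim\rho^2y^{-2\beta}s^2.
\end{equation}
The lower bound on $\Var X_t$ follows from $s\ge cb$ and (\ref{yt}).

Now let $\theta=2\beta$. Then (\ref{N}) gives $N_{T_y}=o_2(b)$. So $s^2\sim\Exp[M_{T_y}^2]=O(b^2)$, and $\Var X_t=O(t)$.

To find the constant, note that
\[|\Phi(x+u)-\Phi(x)-\Phi'(x)u|\le C\min(|u|^{1+\beta},y^\beta|u|).\]
By (B), the variance of $\Phi(X_1)$ under $\Pr_x$ is therefore $\rho^{-2}x^{2\beta}\mu_2(x)+o(y^{2\beta})$, uniformly in $x<y$. If $\mu_2(x)\to\sigma^2$, then (\ref{power}) gives, a.s.,
\[b^{-2}\sum_{j<T_y}X_j^{2\beta}\mu_2(X_j)\longrightarrow\frac{\sigma^2}{\rho(1+3\beta)}.\]
The left-hand side is at most $CT_y/y^{1+\beta}$, which is bounded in $L^2$, so the means converge too. Hence $s^2\sim\sigma^2y^{1+3\beta}/(\rho^3(1+3\beta))$. Substituting in (\ref{varX}) and using (\ref{yt}) completes the proof.
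\qed

\subsection{Proof of Theorem \ref{sharp}}

The examples hide a slowly switching two-state chain in the parity of $X$, in the spirit of the Bernstein--Dobrushin example described in \cite{sv}. Since (I$_\theta$) weakens as $\theta$ grows, we may assume that $\theta<1+\beta$.

Take functions $p(x)\asymp x^{-\theta}$ and $0\le e(x)\to0$, to be specified, and put
\[\mu(x)=x^{-\beta}(1+(-1)^xe(x)).\]
Fix a large $x_0$. From $x<x_0$, jump to a uniform point of $\{0,\ldots,x_0\}$. From $x\ge x_0$, let
\[\Pr_x[\Delta_0=\pm1]=\frac{p(x)}2,\qquad\Pr_x[\Delta_0=\pm2]=\frac{1-p(x)}2\pm\frac{\mu(x)}4.\]
This chain is irreducible, with $\mu_1(x)=\mu(x)$ for $x\ge x_0$ and $\mu_2(x)\to4$. It satisfies (I$_\theta$), since any nearby state can be reached using at most one step of size $1$.

Let $F(x)=x^{1+\beta}/(1+\beta)$, and define $y$ by $F(y)=t$. By (\ref{power}), $X_t\sim y$ a.s., so
\begin{equation}\label{inv}
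X_t-y=(1+o(1))y^{-\beta}(F(X_t)-t).
\end{equation}
We have $\cL F(x)=1+(-1)^xe(x)+O(x^{\beta-1})$. The martingale part of $F(X_t)$ has predictable quadratic variation $O(y^{1+3\beta})$ a.s. Writing $S_t=\sum_{j<t}(-1)^{X_j}e(X_j)$, we obtain
\begin{equation}\label{S}
\max_{j\le t}|F(X_j)-j-S_j|=O_{\Pr}(y^{(1+3\beta)/2}).
\end{equation}

\emph{Part (i).} Take $p(x)=x^{-\theta}$ and $e(x)=(1\vee x)^{-\delta}$, where $0<\delta<(\theta-2\beta)/2$. For $g(x)=(-1)^xx^{\theta-\delta}$, Taylor's formula gives
\[\cL g(x)=-2(-1)^xx^{-\delta}+O(x^{\theta-\delta-1-\beta}),\qquad{\mathbf{Var}}_x\,g(X_1)\sim4x^{\theta-2\delta}.\]
So, a.s., $2S_t$ differs by $O(y^{\theta-\delta})$ from the martingale part of $g(X_t)$. Up to time $t$, this martingale has increments $O(y^{\theta-\delta})$. Its predictable quadratic variation is asymptotic to a positive constant times $y^{2\alpha}$, where $2\alpha=1+\beta+\theta-2\delta$.

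Since $\alpha>\theta-\delta$, the martingale central limit theorem \cite[Corollary 3.1]{hh} shows that $S_t/y^\alpha$ has a non-degenerate normal limit. Since $\alpha>(1+3\beta)/2$, it follows from (\ref{inv}) and (\ref{S}) that $(X_t-y)/y^{\alpha-\beta}$ does too. As $y^{\alpha-\beta}/\sqrt t\to\infty$, no centring makes $(X_t-a_t)/\sqrt t$ tight.

\emph{Part (ii).} Choose $\eta$ with $(1+\beta)/2<\eta<\theta-\beta$. Let $p(x)=2^{-\theta i}$ for $2^i\le x<2^{i+1}$. For $k\ge1$ put $z_k=\frac32\cdot2^{4^k}$ and $J_k=[z_k,z_k+z_k^\eta]$. Let $e=1/k$ on $J_k$, and $e=0$ outside these intervals. Set
\[t_k=\lceil F(2z_k)\rceil,\qquad n_k=F(z_k+z_k^\eta)-F(z_k)\sim z_k^{\eta+\beta}.\]
Let $\nu_k$ be the number of visits to $J_k$ before time $t_k$, and let $D_k=\max_{j\le t_k}|F(X_j)-j|$.

By (\ref{power}), a.s.\ for large $k$, the other intervals contribute only $O(z_k^{1/2})$ to $S_j$ for $j\le t_k$. So (\ref{S}) and the choice of $\eta$ give $D_k\le\nu_k/k+o_{\Pr}(n_k/k)$. Also $|\nu_k-n_k|\le2D_k+1$. Hence $D_k/n_k\to0$ and $\nu_k/n_k\to1$ in probability. In particular, with probability tending to $1$, all these visits occur during the time interval $I_k=[F(z_k)-n_k,F(z_k)+2n_k]$.

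Again by (\ref{power}), with probability tending to $1$, $X$ stays in the dyadic interval containing $z_k$ from time $F(0.8z_k)$ to time $F(1.2z_k)$. While it does so, its parity switches independently at each step, with constant probability $p(z_k)$. Since $p(z_k)z_k^{1+\beta}\to\infty$, the parity at the start of $I_k$ is asymptotically uniform. Since $p(z_k)n_k\to0$, it remains constant during $I_k$ with probability tending to $1$.

Thus $kS_{t_k}/n_k$ converges in law to the uniform distribution on $\{-1,1\}$. By (\ref{inv}) and (\ref{S}), so does an affine normalization of $X_{t_k}$. The convergence of types theorem now rules out a normal limit.
\qed

\begin{thebibliography}{99}

\bibitem{bill} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{dkw} D. Denisov, D. Korshunov and V. Wachtel, \emph{Markov Chains with Asymptotically Zero Drift: Lamperti's Problem}, Cambridge University Press, 2025. Preprint versions: arXiv:1612.01592.

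\bibitem{dob} R.L. Dobrushin, Central limit theorem for nonstationary Markov chains I, II, \emph{Theory Probab. Appl.} {\bf1} (1956) 65--80, 329--383.

\bibitem{el} U. Einmahl and D. Li, Some results on two-sided LIL behavior, \emph{Ann. Probab.} {\bf33} (2005) 1601--1624.

\bibitem{fn} D.Kh. Fuk and S.V. Nagaev, Probability inequalities for sums of independent random variables, \emph{Theory Probab. Appl.} {\bf16} (1971) 643--660.

\bibitem{gold} I.Ya. Goldsheid, Linear and sub-linear growth and the CLT for hitting times of a random walk in random environment on a strip, \emph{Probab. Theory Related Fields} {\bf141} (2008) 471--511.

\bibitem{hm} M. Hairer and J.C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{hh} P. Hall and C.C. Heyde, \emph{Martingale Limit Theory and its Application}, Academic Press, 1980.

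\bibitem{kkr} G. Keller, G. Kersting and U. R\"osler, On the asymptotic behaviour of discrete time stochastic growth processes, \emph{Ann. Probab.} {\bf15} (1987) 305--343.

\bibitem{lamp1} J. Lamperti, Criteria for the recurrence or transience of stochastic process I, \emph{J. Math. Anal. Appl.} {\bf1} (1960) 314--330.

\bibitem{lamp2} J. Lamperti, A new class of probability limit theorems, \emph{J. Math. Mech.} {\bf11} (1962) 749--772.

\bibitem{lps} R. Lyons, Y. Peres and O. Schramm, Markov chain intersections and the loop-erased walk, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf39} (2003) 779--791.

\bibitem{mpw} M. Menshikov, S. Popov and A. Wade, \emph{Non-homogeneous Random Walks}, Cambridge University Press, 2016.

\bibitem{mw} M.V. Menshikov and A.R. Wade, Rate of escape and central limit theorem for the supercritical Lamperti problem, \emph{Stochastic Process. Appl.} {\bf120} (2010) 2078--2099.

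\bibitem{sv} S. Sethuraman and S.R.S. Varadhan, A martingale proof of Dobrushin's theorem for non-homogeneous Markov chains, \emph{Electron. J. Probab.} {\bf10} (2005) 1221--1235.

\bibitem{voit} M. Voit, Strong laws of large numbers for random walks associated with a class of one-dimensional convolution structures, \emph{Monatsh. Math.} {\bf113} (1992) 59--74.

\end{thebibliography}

\end{document}
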